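# Accuracy of nonsymmetric discontinuous Galerkin methods of odd degree for elliptic and parabolic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonsymmetric and incomplete interior penalty methods and the Oden–Babuška–Baumann method are not adjoint consistent. With polynomials of degree $k$, the standard theory gives only order $k$ in the $L^2$-norm, although order $k+1$ has long been observed for odd $k$. We prove order $k+1$ for every odd $k$, in any dimension and with a variable matrix coefficient, on meshes that are piecewise smooth images of point-symmetric periodic meshes. These include the uniform refinements of an arbitrary simplicial mesh. No overpenalization is used and there is no logarithmic factor. The result extends to parabolic equations. We also prove that neither the parity of $k$ nor the symmetry of the mesh can be dropped.

## 1. Introduction

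Discontinuous Galerkin methods are widely used for diffusion in porous media and viscous flows, where local conservation is important. The symmetric interior penalty method is optimally accurate, but it is stable only if its penalty exceeds a threshold that depends on the mesh and the coefficient. The nonsymmetric interior penalty method (NIPG) [19] is stable for every positive penalty, and the method of Oden, Babuška and Baumann (OBB) [17] needs none. The incomplete method (IIPG) [9] omits the symmetrizing term and is used in coupled flow and transport.

These three methods are not adjoint consistent [1]. The usual duality argument therefore fails, and the general $L^2$ error estimate is $\mathcal O(h^k)$. Computations going back to [17] show a curious pattern on regular meshes: the order is $k$ for even $k$ and $k+1$ for odd $k$; see also [18]. Guzmán and Rivière [12] found numerically that the gain for odd $k$ disappears on specially designed meshes, so any explanation must involve the mesh.

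In one dimension the gain was proved by Larson and Niklasson [13]; see also [8, 10]. In several dimensions, Wang, Wang, Sun and Wheeler [21] treated multilinear elements on uniform rectangular meshes. Ayuso de Dios, Brezzi, Havle and Marini [2] treated a lowest order variant of IIPG under assumptions on the mesh. To our knowledge, the problem has remained open for every odd $k\ge3$ in dimension $d\ge2$, and for the standard NIPG method on triangles even when $k=1$.

Our starting point is the analysis of the spectral element method by Li, Appelö and Zhang [15], which builds on [16]. They compare the numerical solution with the M-type projection [7], whose leading error has the same shape in every cell. The leading consistency errors of neighboring cells then cancel, up to boundary terms that can cost half an order. Duality and an elliptic projection turn this cancellation into an extra order of accuracy.

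To see the connection, consider any of the three methods for $-u''=f$ on a uniform mesh of the line, with $u=x^{k+1}$. Suppose the error $\chi$ is periodic and has no jumps. On a cell scaled to $[-1,1]$, the scheme then reduces to
$$
\chi'=c\,L_k,\qquad L_k(1)+L_k(-1)=0,\tag{1.1}
$$
where $L_k$ is the Legendre polynomial and $c\neq 0$. This is possible exactly when $k$ is odd, and then $\chi$ is the error of the M-type projection. On simplices we have no such formula, and the jumps need not vanish. We therefore define the analogue of the M-type projection by a periodic cell problem. Point symmetry shows that the mean gradient of its error is zero, which is all the cancellation needs. Half an order is still lost where the mesh is irregular. We recover it by applying the same construction to the adjoint consistency error and multiplying the two estimates.

The main result, for odd $k$, is
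$$
\|u-u_h\|_{0}\le C\gamma^2h^k\|u\|_{k+2},
$$
where $\gamma$ measures the irregular part of the mesh. For uniform refinements of any simplicial mesh, $\gamma^2\le Ch$. We consider quasi-uniform meshes and Dirichlet conditions, and we assume $H^2$ regularity of the dual problem.

Several ingredients are classical. Cell problems come from homogenization [5] and were used for finite element superconvergence in [3]. Point symmetry as a source of superconvergence is due to Schatz, Sloan and Wahlbin [20]. Structured meshes with a small exceptional set appear in Bank and Xu [4].

Section 2 gives the schemes and assumptions. Section 3 studies periodic meshes, and Section 4 estimates the corrected projection. The main theorems are in Section 5. Section 6 gives examples in which the order is exactly $k$, and Section 7 concludes.

## 2. Equations, notation, and assumptions

### 2.1. Problem setup

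Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz polyhedron. Let $Lu=-\nabla\cdot(a\nabla u)$, where $a$ is a symmetric Lipschitz matrix with eigenvalues in $[\lambda_0,\lambda_1]$, $\lambda_0>0$. We consider
$$
Lu=f\qquad\text{and}\qquad u_t+Lu=f,\tag{2.1}
$$
with $u=g$ on $\partial\Omega$. We assume that the solution $z\in H_0^1(\Omega)$ of $Lz=\varphi$ satisfies
$$
\|z\|_2\le C\|\varphi\|_0.\tag{2.2}
$$
This holds if $\Omega$ is convex [11, Theorem 3.2.1.2].

Let $\mathcal T_h$ be a face-to-face, shape-regular mesh of simplices or of parallelepipeds, with diameters comparable to $h$. Let $V_h$ be the space of discontinuous piecewise polynomials of total degree $k\ge1$. On parallelepipeds, $Q^k$ may be used instead.

Each face $F$ has a unit normal $n$ and diameter $h_F$. The average across $F$ is $\{v\}$, and the jump is $[v]=v^--v^+$, with $n$ pointing from $-$ to $+$. On $\partial\Omega$, $n$ points outward and $[v]=\{v\}=v$. Define
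$$
A(w,v)=\sum_T\int_Ta\nabla w\cdot\nabla v+\sum_F\int_F\Big(-\{a\nabla w\cdot n\}[v]+\theta\{a\nabla v\cdot n\}[w]+\frac{\sigma}{h_F}[w][v]\Big).\tag{2.3}
$$
The parameters are fixed and fall in one of three cases:

- (N) $\theta=1$ and $\sigma>0$. This is NIPG.
- (I) $\theta\in\mathbb R$ and $\sigma$ is sufficiently large. For $\theta=0$ this is IIPG.
- (O) $\theta=1$, $\sigma=0$ and $k\ge2$. This is OBB.

The elliptic scheme is to find $u_h\in V_h$ such that
$$
A(u_h,v)=(f,v)+\sum_{F\subset\partial\Omega}\int_F\Big(\theta a\nabla v\cdot n+\frac\sigma{h_F}v\Big)g,\qquad\forall v\in V_h.\tag{2.4}
$$
The parabolic scheme has the additional term $(\partial_tu_h,v)$ on the left. Define the elliptic projection $R_hu\in V_h$ by $A(u-R_hu,v)=0$ for all $v\in V_h$. By consistency, the solution of (2.4) is $R_hu$.

### 2.2. Notation and basic tools

We write $\|\cdot\|_{s,D}$ for the $H^s(D)$ norm, taken elementwise for piecewise smooth functions, and omit $D=\Omega$. Constants are independent of $h$, and $h$ is sufficiently small. Let $\Pi$ be the elementwise $L^2$ projection. For a union of elements $D$, let $D^+$ be $D$ together with its face neighbors. We call this adding a *layer*.

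For piecewise $H^2$ functions $v$ and vector fields $q\in H^1$, set
$$
\|v\|_{E,D}^2=\sum_{T\subset D}\Big(\|\nabla v\|_{0,T}^2+h^2\|\nabla^2v\|_{0,T}^2+h^{-1}\|[v]\|_{0,\partial T}^2\Big),\qquad J(q;v)=\sum_F\int_Fq\cdot n\,[v].
$$
Write $A=\sum_TA_T$ and $J=\sum_TJ_T$ by sharing each interior face integral equally between its two elements. The trace inequality gives
$$
|A_T(w,v)|\le C\|w\|_{E,T^+}\|v\|_{E,T^+},\qquad |J_T(q;v)|\le C\big(\|q\|_{0,T}+h\|\nabla q\|_{0,T}\big)\|v\|_{E,T}.\tag{2.5}
$$

The next lemma is standard; for case (O) see [14, 19]. We include a proof because we also need it on periodic meshes.

**Lemma 2.1.** *For $w\in V_h$ we have $A(w,w)\ge0$ and*
$$
\|w\|_E\le C\sup_{0\ne v\in V_h}\frac{A(w,v)}{\|v\|_E}.
$$
*Consequently $R_h$ is well defined and $\|u-R_hu\|_E\le Ch^k\|u\|_{k+1}$.*

*Proof.* In cases (N) and (I), inverse inequalities show that $A$ is coercive.

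In case (O), $A(w,w)\ge\lambda_0\|\nabla w\|_0^2$. Let $j_F$ be the mean of $[w]$ on $F$, and let $X^2=\sum_Fh^{-1}|F|j_F^2$. Since
$$
\sum_Fh^{-1}\|[w]-j_F\|_{0,F}^2\le C\|\nabla w\|_0^2,
$$
we have $\|w\|_E\le C(\|\nabla w\|_0+X)$.

Let $a_T$ be the value of $a$ at the centroid of $T$. Choose a quadratic $v$ on $T$, of mean zero, such that $a_T\nabla v\cdot n$ has mean $j_F/h$ on each face $F$ of $T$. On a simplex this is possible because $a_T\nabla v$ can be any field $b+cx$. On a parallelepiped, use $\sum_i(b_iy_i+c_iy_i^2)$ in reference coordinates. Scaling gives $\|v\|_E\le CX$.

In the term $\{a\nabla v\cdot n\}[w]$ of (2.3), replace $a$ by $a_T$ and $[w]$ by $j_F$. This gives
$$
A(w,v)\ge X^2-CX\big(\|\nabla w\|_0+h\|w\|_E\big).
$$
Hence $A(w,w+\varepsilon v)\ge c\|w\|_E^2$ for a small fixed $\varepsilon$. The last assertion follows by comparing $R_hu$ with $\Pi u$. ∎

**Lemma 2.2.** *Let $e=u-R_hu$, let $z$ be as in (2.2), and let $q=a\nabla z$. Then $\|q\|_1\le C\|\varphi\|_0$ and*
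$$
|(e,\varphi)+(1+\theta)J(q;e)|\le Ch^{k+1}\|u\|_{k+1}\|\varphi\|_0.
$$

*Proof.* Integrating by parts and using $[z]=0$, we get $(e,\varphi)=A(e,z)-(1+\theta)J(q;e)$. Moreover, $|A(e,z)|=|A(e,z-\Pi z)|\le Ch\|e\|_E\|z\|_2$. ∎

### 2.3. Assumption on the mesh

A *pattern* is a face-to-face mesh of $\mathbb R^d$ invariant under translations by $\mathbb Z^d$. It is *symmetric* if it is also invariant under $y\mapsto-y$. We work with a fixed finite list of patterns. For each one we fix:

- a *cell* $Y$, consisting of one element from each translation class, so that $|Y|=1$;
- an integer $r\ge1$ such that $Y^+\subset W:=\bigcup_{|n|_\infty\le r}(Y+n)$;
- a finite face-connected union of elements $N$ that contains $W+n$ for all $n\in\mathbb Z^d$ with $|n|_\infty\le1$.

A *block* is a finite union $U$ of elements of a pattern, together with a homeomorphism $\Phi$ that maps each of these elements affinely onto an element of $\mathcal T_h$. We require that its Jacobians $hB_T$ satisfy
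$$
|B_T|+|B_T^{-1}|\le C_0,\qquad |B_T-B_{T'}|\le C_0h\quad\text{if }T,T'\text{ share a face}.\tag{2.6}
$$

Fix a family of blocks whose images have disjoint interiors. An index $m\in\mathbb Z^d$ of a block is *regular* if $N+m\subset U$. In that case the elements of $\Phi(Y+m)$ are also called regular. Let $S_0$ be the union of all other elements of $\mathcal T_h$, and define
$$
\gamma=\sup_{0\ne\phi\in H^1(\Omega)}\frac{\|\phi\|_{0,S_0}}{\|\phi\|_1}.\tag{2.7}
$$

An element with a boundary face is never regular. Taking $\phi=1$ therefore gives $ch\le\gamma^2\le1$. For face neighbors $T,T'$ we have
$$
\|\phi\|_{0,T'}\le C\big(\|\phi\|_{0,T}+h\|\nabla\phi\|_{0,T\cup T'}\big).
$$
Thus, whenever $S$ is obtained from $S_0$ by adding a bounded number of layers,
$$
\|\phi\|_{0,S}\le C\gamma\|\phi\|_1.\tag{2.8}
$$

**Remark 2.3.** If $S_0$ lies within distance $Ch$ of the faces of a fixed coarse mesh, the trace inequality gives $\gamma^2\le Ch$. This holds, with symmetric patterns, in the following cases.

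1. *Uniform refinements of an arbitrary simplicial mesh.* Each coarse simplex is divided into $n^d$ simplices by Freudenthal's subdivision [6]. In two dimensions this includes repeatedly joining edge midpoints. Each coarse simplex is a block. The pattern is cut out by the hyperplanes $y_i\in\mathbb Z$ and $y_i-y_j\in\mathbb Z$, and is symmetric.
2. *Perturbations of these meshes.* The vertices may be moved by a fixed bi-Lipschitz map that is $C^{1,1}$ on each coarse simplex, and then by arbitrary amounts $\mathcal O(h^2)$, provided the result is a mesh of $\Omega$.
3. *Uniform or smoothly graded tensor product meshes.*

## 3. Estimates on periodic meshes

### 3.1. The cell problems

Fix a pattern. Let $\mathcal V$ be its space of piecewise polynomials, and let $\mathcal V_\#$ be the periodic ones. Let $\omega=(B,a_0)$ range over the compact set where $|B|+|B^{-1}|\le C_0$ and $a_0$ is symmetric with eigenvalues in $[\lambda_0,\lambda_1]$.

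Let $A^\omega$ be the form (2.3) on the pattern, with $a$ and $\sigma/h_F$ replaced by
$$
\hat a=|\det B|\,B^{-1}a_0B^{-T},\qquad \frac{\sigma|BF|}{|F|\operatorname{diam}(BF)}.
$$
This is the pullback of the scheme with coefficient $a_0$ on the image of the pattern under $B$. Put $A_Y^\omega=\sum_{T\subset Y}A_T^\omega$, and define $J_Y$ in the same way. These forms vanish when a scalar argument is constant. For periodic $w$ and constant $\xi$, the divergence theorem gives
$$
J_Y(\xi;w)=\xi\cdot\int_Y\nabla w,\tag{3.1}
$$
where the gradient is taken elementwise.

Let $p$ be a homogeneous polynomial of degree $k+1$. A translation changes $p$ by a polynomial of degree $k$, so $p-\Pi p$ is periodic. For such $p$ and for $\xi\in\mathbb R^d$, we seek $\kappa,\psi\in\mathcal V_\#$ of mean zero such that, with $\chi=p-\Pi p-\kappa$,
$$
A_Y^\omega(\chi,v)=0,\qquad A_Y^\omega(v,\psi)=J_Y(\xi;v),\qquad\forall v\in\mathcal V_\#.\tag{3.2}
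$$
For $v$ piecewise $H^2$ and not necessarily periodic, define
$$
\ell(v)=A_Y^\omega(\chi,v),\qquad \ell^*(v)=J_Y(\xi;v)-A_Y^\omega(v,\psi).
$$
Also define the mean gradient
$$
\mu=\mu(\omega,p)=\int_Y\nabla\chi.
$$
We call a linear functional on $\mathcal V$ *balanced* if it depends only on $v|_W$ and vanishes on $\mathcal V_\#$ and on $y_1,\dots,y_d$.

**Lemma 3.1.**

1. *The problems (3.2) are uniquely solvable. The linear maps $p\mapsto\kappa$ and $\xi\mapsto\psi$ are bounded and Lipschitz in $\omega$.*
2. *The functional $\ell^*$ is balanced.*
3. *If $k$ is odd and the pattern is symmetric, then $\mu=0$ and $\ell$ is balanced.*

*Proof.* The proof of Lemma 2.1 applies to periodic functions and shows that $A_Y^\omega$ is nondegenerate on $\mathcal V_\#/\mathbb R$. In case (I), we take $\sigma$ large enough for all $\omega$. The matrix of this form is Lipschitz in $\omega$ on a compact set, and so is its inverse. The data in (3.2) vanish on constants. This proves part 1.

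Both functionals vanish on $\mathcal V_\#$ by (3.2). Since $y_j$ has no jumps, (3.1) gives
$$
\ell^*(y_j)=-\hat ae_j\cdot\int_Y\nabla\psi+J_Y(\hat ae_j;\psi)=0,\qquad \ell(y_j)=(1+\theta)\,\hat ae_j\cdot\mu.
$$
This proves part 2.

On periodic functions, $A_Y^\omega$ does not depend on the choice of $Y$. For a symmetric pattern it is invariant under $y\mapsto-y$, since both gradients and normals change sign. This reflection also commutes with $\Pi$. If $k$ is odd, then $p$ is even, and so $\chi$ is even by uniqueness. Thus $\nabla\chi$ is odd and periodic, and $\mu=0$. ∎

### 3.2. Cancellation between neighboring cells

For a regular index $m$, set
$$
P_m=\Phi(N+m),\qquad v^m(y)=v(\Phi(y+m)).
$$
The sets $P_m$ have bounded overlap. Sums over $m$ will include a sum over blocks. Scaling and the Poincaré inequality for piecewise $H^1$ functions on $N$ give
$$
h^{d/2-1}\inf_{c\in\mathbb R}\|v^m-c\|_{2,N}\le C\|v\|_{E,P_m}.\tag{3.3}
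$$

Fix an element $T_0\subset Y$. Let $B_m=B_{T_0+m}$, let $x_m$ be the centroid of $\Phi(T_0+m)$, and put $\omega_m=(B_m,a(x_m))$. Pull (2.3) back by $\Phi$, using $n\,ds=h^{d-1}|\det B_T|B_T^{-T}\hat n\,d\hat s$. The result is $h^{d-2}$ times a form whose coefficients on $N+m$ differ from those of $A^{\omega_m}$ by $\mathcal O(h)$. Hence
$$
\Big|\sum_{T\subset\Phi(Y+m)}A_T(w,v)-h^{d-2}A_Y^{\omega_m}(w^m,v^m)\Big|\le Ch\|w\|_{E,P_m}\|v\|_{E,P_m}.\tag{3.4}
$$

Balanced functionals form a finite dimensional space, on which we fix a norm $|\cdot|$.

**Lemma 3.2.** *Let $l_m$ be balanced for regular $m$ and zero for other $m$. Then, for $v\in V_h$,*
$$
h^{d-2}\Big|\sum_ml_m(v^m)\Big|\le C\Big(h^{d-2}\sum_m\sum_{i=1}^d|l_m-l_{m-e_i}|^2\Big)^{1/2}\|v\|_E.
$$

*Proof.* Identify $v\in\mathcal V$ with the sequence $v_n=v(\cdot+n)|_Y$. A balanced functional has the form
$$
l(v)=\sum_{|n|_\infty\le r}l^{(n)}(v_n).
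$$
It vanishes on $\mathcal V_\#$, so $\sum_nl^{(n)}=0$, and we may replace $v_n$ by $v_n-v_0$. Write $v_n-v_0$ as a telescoping sum along a fixed lattice path in the box $|n|_\infty\le r$. Collecting the steps in each direction gives
$$
l(v)=\sum_{i=1}^dc_i[l]\big(v(\cdot+e_i)-v\big).
$$
Here $c_i[l]$ is a functional on $\mathcal V|_W$ that depends linearly on $l$. Taking $v=y_j$ shows that $c_j[l](1)=l(y_j)=0$.

Extend $v\circ\Phi$ by zero outside $U$. Summation by parts gives
$$
\sum_ml_m(v^m)=\sum_i\sum_mc_i[l_{m-e_i}-l_m](v^m).
$$
In a nonzero term, some $m'\in\{m,m-e_i\}$ is regular, and $W+m\subset N+m'$. Since $c_i$ annihilates constants, (3.3) bounds this term by
$$
C|l_m-l_{m-e_i}|\,h^{1-d/2}\|v\|_{E,P_{m'}}.
$$
The Cauchy–Schwarz inequality completes the proof. ∎

## 4. Error estimates for the corrected projection

Let $u\in H^{k+2}(\Omega)$, $G=D^{k+1}u$, and $q\in H^1(\Omega)^d$. For regular $m$, let $\bar G_m$ and $\bar q_m$ be the means over $P_m$, and put
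$$
p_m(y)=\frac{h^{k+1}}{(k+1)!}\bar G_m(B_my,\dots,B_my),\qquad \xi_m=h|\det B_m|B_m^{-1}\bar q_m.
$$
Let $\kappa_m,\chi_m,\mu_m,\ell_m,\psi_m,\ell_m^*$ be the objects of Section 3.1 for the data $\omega_m,p_m,\xi_m$. For other $m$, set $\ell_m=\ell_m^*=0$.

Define $\kappa_h,w_h\in V_h$ by $\kappa_h^m=\kappa_m$ and $w_h^m=\psi_m$ on $Y$ for each regular $m$, and by zero on $S_0$. The *corrected projection* and its error are
$$
u_c=\Pi u+\kappa_h,\qquad \eta=u-u_c.
$$
The corrected adjoint consistency error is
$$
\Lambda(v)=J(q;v)-A(v,w_h).\tag{4.1}
$$

Call $m$ *deep* if every $n$ with $|n-m|_\infty\le r$ is regular. If $m$ is regular but not deep, then $P_m$ contains an element of $S_0$. We can therefore add a bounded number of layers to $S_0$ and obtain a set $S$ that contains $S_0^+$ and all such $P_m$. Let $P_m^*$ be the union of the $P_n$ over regular $n$ with $|n-m|_\infty\le r$.

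**Lemma 4.1.** *For regular $m,n$ with $|m-n|_\infty\le r$,*
$$
|p_m|\le Ch^{k+1-d/2}\|G\|_{0,P_m},\qquad |p_m-p_n|\le Ch^{k+2-d/2}\|G\|_{1,P_m^*},\tag{4.2}
$$
$$
|\xi_m|\le Ch^{1-d/2}\|q\|_{0,P_m},\qquad |\xi_m-\xi_n|\le Ch^{2-d/2}\|q\|_{1,P_m^*}.\tag{4.3}
$$
*The bounds (4.2) also hold for $\kappa_m,\chi_m,\ell_m$, and (4.3) for $\psi_m,\ell_m^*$. For deep $m$,*
$$
\|\eta^m-\chi_m\|_{2,W}\le Ch^{k+2-d/2}\|G\|_{1,P_m^*},\qquad \|w_h^m-\psi_m\|_{2,W}\le Ch^{2-d/2}\|q\|_{1,P_m^*}.\tag{4.4}
$$
*Finally,*
$$
\begin{aligned}
\|\eta\|_E&\le Ch^k\|u\|_{k+1},&\qquad \|\eta\|_{E,S}&\le C\gamma h^k\|u\|_{k+2},\\
\|w_h\|_E&\le C\|q\|_0,& \|w_h\|_{E,S}&\le C\gamma\|q\|_1.
\end{aligned}\tag{4.5}
$$

*Proof.* The bounds on $p_m$ and $\xi_m$ follow from the Cauchy–Schwarz inequality. The sets $P_m$ and $P_n$ share $\Phi(Y+n)$, so the Poincaré inequality gives
$$
|\bar G_m-\bar G_n|\le Ch^{1-d/2}\|\nabla G\|_{0,P_m^*},
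$$
and likewise for $q$. Also $|\omega_m-\omega_n|\le Ch$ by (2.6). This proves (4.2) and (4.3). Lemma 3.1(1) transfers these bounds to the other quantities.

Let $\tilde p(x)=\bar G_m(x,\dots,x)/(k+1)!$. Then $D^{k+1}(u-\tilde p)=G-\bar G_m$. The Bramble–Hilbert lemma and the Poincaré inequality give
$$
\big\|\big((I-\Pi)(u-\tilde p)\big)^m\big\|_{2,W}\le Ch^{k+1-d/2}\|G-\bar G_m\|_{0,P_m}\le Ch^{k+2-d/2}\|\nabla G\|_{0,P_m}.
$$
On each element, the part of $\tilde p^{\,m}$ of degree $k+1$ is $p_m$ with $B_m$ replaced by $B_T$. It differs from $p_m$ by $\mathcal O(h^{k+2}|\bar G_m|)$. Thus $(u-\Pi u)^m$ equals $p_m-\Pi p_m$ up to the error allowed in (4.4).

If $m$ is deep, then on each cell $Y+n\subset W$ we have $\kappa_h^m=\kappa_{m+n}$ and $w_h^m=\psi_{m+n}$. The difference bounds now give (4.4).

Scaling, approximation by $\Pi$, and the first bounds in (4.2) and (4.3) give
$$
\|\eta\|_{E,T}\le Ch^k\|G\|_{0,T^*},\qquad \|w_h\|_{E,T}\le C\|q\|_{0,T^*},
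$$
where $T^*$ is $T$ with a bounded number of layers. Summing and using (2.8) proves (4.5). ∎

**Lemma 4.2.** *For every piecewise $H^2$ function $v$,*
$$
\Big|A(\eta,v)-h^{d-2}\sum_m\ell_m(v^m)\Big|\le Ch^k\|u\|_{k+2}\big(h\|v\|_E+\gamma\|v\|_{E,S}\big),\tag{4.6}
$$
$$
\Big|\Lambda(v)-h^{d-2}\sum_m\ell_m^*(v^m)\Big|\le C\|q\|_1\big(h\|v\|_E+\gamma\|v\|_{E,S}\big).\tag{4.7}
$$

*Proof.* First consider the elements of $S_0$ and the regular cells that are not deep. We bound their contributions to the two terms on each left side separately. By (2.5), (2.8), (3.3) and Lemma 4.1, they total at most
$$
C\gamma h^k\|u\|_{k+2}\|v\|_{E,S}\quad\text{in (4.6)},\qquad C\gamma\|q\|_1\|v\|_{E,S}\quad\text{in (4.7)}.
$$

On a deep cell, apply (3.4) and then replace $\eta^m$ by $\chi_m$. By (3.3) and (4.4), the error is at most
$$
C\big(h\|\eta\|_{E,P_m}+h^{k+1}\|G\|_{1,P_m^*}\big)\|v\|_{E,P_m}.
$$
Summing and using (4.5) proves (4.6).

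The term $A(v,w_h)$ in $\Lambda$ is treated in the same way, with the error
$$
Ch\big(\|w_h\|_{E,P_m}+\|q\|_{1,P_m^*}\big)\|v\|_{E,P_m}.
$$
For the remaining term, the change of variables gives
$$
\sum_{T\subset\Phi(Y+m)}J_T(q;v)=h^{d-2}J_Y(\hat q;v^m),\qquad \hat q=h|\det B_T|B_T^{-1}q^m.
$$
By (2.6) and the Poincaré inequality, $\|\hat q-\xi_m\|_{1,Y}\le Ch^{2-d/2}\|q\|_{1,P_m}$. Replacing $\hat q$ by $\xi_m$ thus costs at most $Ch\|q\|_{1,P_m}\|v\|_{E,P_m}$. Summing proves (4.7). ∎

We can now apply the cancellation lemma to both the dual and the primal problem.

**Lemma 4.3.** *For every $k$ and all patterns,*
$$
|\Lambda(v)|\le C\gamma\|q\|_1\|v\|_E,\qquad\forall v\in V_h.\tag{4.8}
$$
*If $k$ is odd and the patterns are symmetric, then*
$$
\|u_c-R_hu\|_E\le C\gamma h^k\|u\|_{k+2}.\tag{4.9}
$$

*Proof.* The functionals $\ell_m^*$ are balanced. If $m$ and $m-e_i$ are both regular, we use the difference bound in (4.3). If only one is regular, it is not deep, so its patch lies in $S$ and we use the first bound in (4.3). This gives
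$$
h^{d-2}\sum_{m,i}|\ell_m^*-\ell_{m-e_i}^*|^2\le C\big(h^2\|q\|_1^2+\|q\|_{0,S}^2\big)\le C\gamma^2\|q\|_1^2.
$$
Lemma 3.2 and (4.7) imply (4.8).

Under the additional hypotheses, the $\ell_m$ are balanced by Lemma 3.1(3). In the same way, (4.2) gives
$$
h^{d-2}\sum_{m,i}|\ell_m-\ell_{m-e_i}|^2\le C\gamma^2h^{2k}\|u\|_{k+2}^2.
$$
Lemma 3.2 and (4.6) yield $|A(\eta,v)|\le C\gamma h^k\|u\|_{k+2}\|v\|_E$ for $v\in V_h$. Since $A(u_c-R_hu,v)=-A(\eta,v)$, Lemma 2.1 proves (4.9). ∎

**Lemma 4.4.** *Let $\mathcal M_h=h^{d-2}\sum_m\xi_m\cdot\mu_m$, summed over regular $m$. For every $k$ and all patterns,*
$$
|\Lambda(\eta)-\mathcal M_h|\le C\gamma^2h^k\|u\|_{k+2}\|q\|_1.
$$

*Proof.* Take $v=\eta$ in (4.7). By (4.5) and $h\le C\gamma^2$, the right side has the required size.

Next, replace $\ell_m^*(\eta^m)$ by $\ell_m^*(\chi_m)$. By (4.3) and (4.4), the deep cells contribute an error of at most $Ch^{k+1}\|q\|_0\|G\|_1$. By (3.3), Lemma 4.1 and (2.8), the other regular cells contribute at most
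$$
C\|q\|_{0,S}\big(\|\eta\|_{E,S}+h^k\|G\|_{0,S}\big)\le C\gamma^2h^k\|q\|_1\|u\|_{k+2}.
$$
Finally, $A_Y^{\omega_m}(\chi_m,\psi_m)=0$ by (3.2). Hence (3.1) gives $\ell_m^*(\chi_m)=\xi_m\cdot\mu_m$. ∎

## 5. Accuracy of the schemes

Throughout this section, (2.2) holds and the parameters are in case (N), (I) or (O).

### 5.1. The elliptic problem

**Theorem 5.1.** *Let $k$ be odd, let the patterns be symmetric, and let $u\in H^{k+2}(\Omega)$. Then the solution $u_h=R_hu$ of (2.4) satisfies*
$$
\|u-u_h\|_0\le C\gamma^2h^k\|u\|_{k+2}.
$$
*In particular, on all the meshes of Remark 2.3,*
$$
\|u-u_h\|_0\le Ch^{k+1}\|u\|_{k+2}.
$$

*Proof.* Let $e=u-R_hu$ and $\rho=u_c-R_hu$, so that $e=\eta+\rho$. Given $\varphi\in L^2(\Omega)$, take $q=a\nabla z$ as in Lemma 2.2. Since $w_h\in V_h$, we have $A(e,w_h)=0$. Therefore
$$
J(q;e)=\Lambda(e)=\Lambda(\eta)+\Lambda(\rho).
$$
Lemma 2.2, Lemma 4.4 and (4.8) now give
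$$
|(e,\varphi)+(1+\theta)\mathcal M_h|\le C\big(\gamma^2h^k\|u\|_{k+2}+\gamma\|\rho\|_E\big)\|\varphi\|_0.\tag{5.1}
$$
So far we have used neither parity nor symmetry. Under these hypotheses, $\mathcal M_h=0$ by Lemma 3.1(3), and $\|\rho\|_E\le C\gamma h^k\|u\|_{k+2}$ by (4.9). Taking $\varphi=e$ completes the proof. ∎

**Remark 5.2.** On uniformly refined meshes, each of (4.8) and (4.9) gains only half an order, because of the coarse faces and the boundary. Their product gives the full order. The theorem also applies when $S_0$ has no particular shape. Hölder's and Sobolev's inequalities give $\gamma^2\le C|S_0|^{2/d}$ for $d\ge3$, and $\gamma^2\le C|S_0|\big(1+\big|\log|S_0|\big|\big)$ for $d=2$.

### 5.2. The parabolic problem

We use the elliptic projection in the classical way [22], as in [15].

**Theorem 5.3.** *Let $k$ be odd and let the patterns be symmetric. Let $u\in W^{1,1}(0,t_*;H^{k+2}(\Omega))$ solve the parabolic problem in (2.1), and take $u_h(0)=\Pi u(0)$. Then, for $0\le t\le t_*$,*
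$$
\|u(t)-u_h(t)\|_0\le C\gamma^2h^k\Big(\|u(0)\|_{k+2}+\int_0^t\|u_t\|_{k+2}\,ds\Big),
$$
*where $C$ is independent of $t_*$.*

*Proof.* The function $\zeta=u_h-R_hu$ satisfies
$$
(\zeta_t,v)+A(\zeta,v)=(u_t-R_hu_t,v),\qquad\forall v\in V_h.
$$
Taking $v=\zeta$ and using $A(\zeta,\zeta)\ge0$, we obtain
$$
\|\zeta(t)\|_0\le\|\zeta(0)\|_0+\int_0^t\|u_t-R_hu_t\|_0\,ds.
$$
Moreover, $\zeta(0)=\Pi(u-R_hu)(0)$. Apply Theorem 5.1 to $u(0)$, $u(t)$ and $u_t$. ∎

### 5.3. The leading term without parity or symmetry

Let $a=I$. Suppose there is one block, with $\Phi(y)=x_0+hBy$ for a fixed $B$, and that $S_0$ lies within distance $Ch$ of $\partial\Omega$. For a homogeneous polynomial $p$ of degree $k+1$, set
$$
M(p)=B^{-T}\mu\big((B,I),\,p\circ B\big).
$$
This is the mean gradient of the periodic error for $p$ on the image of the pattern under $B$.

Let $u$ be a polynomial of degree $k+2$, and let $p_x$ be its Taylor term of degree $k+1$ at $x$. Then
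$$
c_u=\nabla_x\cdot M(p_x)
$$
is a constant.

**Theorem 5.4.** *In this setting, let $z\in H_0^1(\Omega)$ solve $-\Delta z=1$. For every $k$ and every pattern,*
$$
\lim_{h\to0}h^{-k}\int_\Omega(u-u_h)=(1+\theta)\,c_u\int_\Omega z.
$$
*If $\theta\ne-1$ and $c_u\ne0$, then $ch^k\le\|u-u_h\|_0\le Ch^k$ for small $h$, with $c>0$.*

*Proof.* By Lemma 2.1 and (4.5), $\|\rho\|_E\le Ch^k$. Also $\gamma^2\le Ch$. So the right side of (5.1), with $\varphi=1$, is $\mathcal O(h^{k+1/2})$.

Let $\bar x_m$ be the centroid of $P_m$. Since $G$ is affine and $|\Phi(Y+m)|=h^d|\det B|$,
$$
h^{-k}\mathcal M_h=\sum_m|\Phi(Y+m)|\;\bar q_m\cdot M(p_{\bar x_m})\longrightarrow\int_\Omega\nabla z\cdot M(p_x)\,dx=-c_u\int_\Omega z.
$$
This proves the limit. The lower bound follows because $\int_\Omega z=\|\nabla z\|_0^2>0$. The upper bound follows from Lemma 2.2, (2.5) and Lemma 2.1. ∎

## 6. Examples with order exactly $k$

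In this section $a=I$ and $\theta\ne-1$. In each example we show that $c_u\ne0$, so that Theorem 5.4 applies.

### 6.1. Tensor product meshes

Let $\Omega=(0,1)^d$, $1/h\in\mathbb N$, $B=I$, and $u=x_1^{k+2}$. Form a pattern from a $1$-periodic partition of the $y_1$ axis and unit intervals in the other directions. Denote the nodes of the partition by $t_i$, and put $h_i=t_i-t_{i-1}$ and $s=\sigma/\sqrt{d-1}$.

For $p=y_1^{k+1}$, averaging test functions over $y_2,\dots,y_d$ reduces (3.2) to the one-dimensional cell problem. By uniqueness, $\chi$ depends only on $y_1$. Let $j_i=[\chi](t_i)$. Then (3.1) gives
$$
c_u=(k+2)\sum_ij_i,
$$
where the sum is over one period.

Testing with piecewise constants shows that $\{\chi'\}(t_i)-sj_i$ equals a constant $\lambda$. The remaining test functions give
$$
\int_{t_{i-1}}^{t_i}(\chi'-\lambda)w+\frac\theta2\big(w(t_{i-1})j_{i-1}+w(t_i)j_i\big)=0
$$
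for all polynomials $w$ of degree at most $k-1$. Hence, on this interval,
$$
\chi'-\lambda=bh_i^kL_k-\frac\theta2\big(j_{i-1}K(t_{i-1},\cdot)+j_iK(t_i,\cdot)\big),\qquad b=(k+1)\Big/\binom{2k}{k}.
$$
Here $L_k$ is scaled to the interval, and $K$ is the reproducing kernel of the polynomials of degree at most $k-1$. The kernel equals $k^2/h_i$ at equal endpoints and $-(-1)^kk/h_i$ at opposite endpoints. Averaging the two traces at $t_i$ gives
$$
sj_i+\frac\theta4\left(\frac{k^2j_i-(-1)^kkj_{i-1}}{h_i}+\frac{k^2j_i-(-1)^kkj_{i+1}}{h_{i+1}}\right)=\frac b2\big(h_i^k+(-1)^kh_{i+1}^k\big).\tag{6.1}
$$

*Even degree on a uniform mesh.* With one interval per period, (6.1) becomes
$$
\big(s+\tfrac\theta2(k^2-k)\big)j=b,
$$
so $j\ne0$. The order is exactly $k$ for every even $k$ and for all three methods.

*Odd degree without symmetry.* Let $k\ge3$ be odd and $\theta=1$. Use three intervals, of lengths
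$$
h_1=\varepsilon,\qquad h_2=\tfrac23-\varepsilon,\qquad h_3=\tfrac13.
$$
The quadratic form of the system (6.1) is at least
$$
\frac{k^2-k}4\sum_i\frac{j_{i-1}^2+j_i^2}{h_i},
$$
and its right side is bounded. Hence $j_0,j_1\to0$ as $\varepsilon\to0$. The equation at $t_2$ then gives
$$
j_2\to\frac b2\cdot\frac{(2/3)^k-(1/3)^k}{s+9k^2/8}>0.
$$
For a small fixed $\varepsilon$, NIPG and OBB therefore have order exactly $k$. This proves a loss of the kind observed in [12].

### 6.2. Quadratic elements on equilateral triangles

Let $\Omega$ be an equilateral triangle, uniformly refined. Let $k=2$ and $u=|x|^4$, so that $p_x(y)=4(x\cdot y)|y|^2$. Scale the periodic mesh so that it contains the triangle $T$ with vertices $(1,\pm\sqrt3)$ and $(-2,0)$. Put $s=\sigma/(2\sqrt3)$.

For $p=|y|^2y_1$, uniqueness shows that $\chi$ is odd under reflection through each edge midpoint. It also shows that $\chi$ transforms like $y_1$ under the symmetries of $T$. Thus, on $T$,
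$$
\chi=|y|^2y_1+\alpha y_1+\beta(y_1^2-y_2^2).
$$
The mean of $\nabla\chi$ is $je_1$, where $j=2+\alpha$. By rotational symmetry, $M(p_x)=4jx$, and so $c_u=8j$.

Test with the odd extensions of $v=y_1$ and $v=y_1^2-y_2^2$. On each edge, only the parts of the traces that are even about its midpoint contribute. On the two slanted edges these parts are $-\frac12$ times those on the edge $y_1=1$. Let $\langle\cdot\rangle$ denote the mean over that edge. Then (3.2) becomes
$$
\frac1{|T|}\int_T\nabla\chi\cdot\nabla v+\big\langle-v\,\partial_1\chi+\theta\chi\,\partial_1v+2s\chi v\big\rangle=0.
$$
We have $\langle y_2^2\rangle=1$ and $\langle y_2^4\rangle=9/5$. The means of $y_1^2$, $y_2^2$, $y_1^3$ and $y_1y_2^2$ over $T$ are $\frac12$, $\frac12$, $-\frac15$ and $\frac15$. The two equations are therefore
$$
(\theta+2s)j=2+2\beta,\qquad 2\theta j=\tfrac45-4\beta+\tfrac85s(1-\beta).
$$
If $j=0$, the first gives $\beta=-1$. The second then gives $24+16s=0$, which is impossible.

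Hence the order is exactly $2$ for $k=2$. On the same meshes, Theorem 5.1 gives order $k+1$ for every admissible odd $k$.

## 7. Concluding remarks

For odd $k$, the NIPG, IIPG and OBB methods are $(k+1)$-th order accurate in $L^2$ on uniform refinements of arbitrary simplicial meshes. The same holds on piecewise smooth images of point-symmetric periodic meshes, for both elliptic and parabolic equations. The term of order $h^k$ in the error is governed by the mean gradient of a periodic cell error, which vanishes for odd degree on a symmetric pattern.

The examples show that both hypotheses are needed in general. For even $k$ on other patterns, Theorem 5.4 reduces the verification of order loss to a finite linear system. We have not shown that the resulting coefficient is always nonzero.

## References

[1] D. N. Arnold, F. Brezzi, B. Cockburn, and L. D. Marini, *Unified analysis of discontinuous Galerkin methods for elliptic problems*, SIAM J. Numer. Anal., 39 (2002).

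[2] B. Ayuso de Dios, F. Brezzi, O. Havle, and L. D. Marini, *$L^2$-estimates for the DG IIPG-0 scheme*, Numer. Methods Partial Differential Equations, 28 (2012).

[3] I. Babuška, T. Strouboulis, C. S. Upadhyay, and S. K. Gangaraj, *Computer-based proof of the existence of superconvergence points in the finite element method*, Numer. Methods Partial Differential Equations, 12 (1996).

[4] R. E. Bank and J. Xu, *Asymptotically exact a posteriori error estimators, Part I: Grids with superconvergence*, SIAM J. Numer. Anal., 41 (2003).

[5] A. Bensoussan, J.-L. Lions, and G. Papanicolaou, *Asymptotic Analysis for Periodic Structures*, North-Holland, 1978.

[6] J. Bey, *Simplicial grid refinement: on Freudenthal's algorithm and the optimal number of congruence classes*, Numer. Math., 85 (2000).

[7] C. Chen, *Structure Theory of Superconvergence of Finite Elements*, Hunan Science and Technology Press, 2001.

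[8] H. Chen, *Superconvergence properties of discontinuous Galerkin methods for two-point boundary value problems*, Int. J. Numer. Anal. Model., 3 (2006).

[9] C. Dawson, S. Sun, and M. F. Wheeler, *Compatible algorithms for coupled flow and transport*, Comput. Methods Appl. Mech. Engrg., 193 (2004).

[10] V. Dolejší and O. Havle, *The $L^2$-optimality of the IIPG method for odd degrees of polynomial approximation in 1D*, J. Sci. Comput., 42 (2010).

[11] P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.

[12] J. Guzmán and B. Rivière, *Sub-optimal convergence of non-symmetric discontinuous Galerkin methods for odd polynomial approximations*, J. Sci. Comput., 40 (2009).

[13] M. G. Larson and A. J. Niklasson, *Analysis of a family of discontinuous Galerkin methods for elliptic problems: the one dimensional case*, Numer. Math., 99 (2004).

[14] M. G. Larson and A. J. Niklasson, *Analysis of a nonsymmetric discontinuous Galerkin method for elliptic problems: stability and energy error estimates*, SIAM J. Numer. Anal., 42 (2004).

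[15] H. Li, D. Appelö, and X. Zhang, *Accuracy of spectral element method for wave, parabolic and Schrödinger equations*, arXiv:2103.00400, 2021.

[16] H. Li and X. Zhang, *Superconvergence of high order finite difference schemes based on variational formulation for elliptic equations*, J. Sci. Comput., 82 (2020).

[17] J. T. Oden, I. Babuška, and C. E. Baumann, *A discontinuous $hp$ finite element method for diffusion problems*, J. Comput. Phys., 146 (1998).

[18] B. Rivière, *Discontinuous Galerkin Methods for Solving Elliptic and Parabolic Equations: Theory and Implementation*, SIAM, 2008.

[19] B. Rivière, M. F. Wheeler, and V. Girault, *A priori error estimates for finite element methods based on discontinuous approximation spaces for elliptic problems*, SIAM J. Numer. Anal., 39 (2001).

[20] A. H. Schatz, I. H. Sloan, and L. B. Wahlbin, *Superconvergence in finite element methods and meshes that are locally symmetric with respect to a point*, SIAM J. Numer. Anal., 33 (1996).

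[21] K. Wang, H. Wang, S. Sun, and M. F. Wheeler, *An optimal-order $L^2$-error estimate for nonsymmetric discontinuous Galerkin methods for a parabolic equation in multiple space dimensions*, Comput. Methods Appl. Mech. Engrg., 198 (2009).

[22] M. F. Wheeler, *A priori $L_2$ error estimates for Galerkin approximations to parabolic partial differential equations*, SIAM J. Numer. Anal., 10 (1973).
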